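# Separability of Reachability Sets of Vector Addition Systems in Fixed Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemente, Czerwiński, Lasota and Paperman proved that modular and unary separability are decidable for sections of reachability sets of vector addition systems with states. Both problems are now known to be Ackermann-complete. We determine how large the separators must be. In every dimension $d\ge3$, and for both kinds of separators, the worst-case modulus for inputs of size $n$ is $F_d(\Theta(n))$, where $F_d$ is the $d$-th fast-growing function. Both problems are decidable in time $F_d(O(n))$. We also reduce modular separability of reachability sets to nonreachability in the same dimension, and give a converse reduction that adds two counters. This problem is therefore PSpace-complete in dimension three, although the least modulus can be a tower of exponentials.

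## 1 Introduction

A set $S$ *separates* $U$ from $V$ if it contains $U$ and has no element in common with $V$. We study separators in $\mathbb N^d$ that are described by a single number $m$, the *modulus*. Membership in a *modular* set depends only on the residues of the coordinates modulo $m$. Membership in a *unary* set may also depend on which coordinates are smaller than $m$. The sets to be separated are reachability sets of vector addition systems with states (VASSes), or their *sections*, obtained by fixing some coordinates.

**Motivation.** Clemente, Czerwiński, Lasota and Paperman [2] showed that modular and unary separability of sections are decidable. Their algorithm consists of two semi-decision procedures and gives no bound on the modulus. They left open whether modular separability of reachability sets is as hard as reachability.

Reachability has since been shown Ackermann-complete [4, 14, 15]. Guttenberg, Czerwiński and Lasota [7] obtained an Ackermannian upper bound for separability, even with nested zero tests. For ordinary $d$-dimensional VASSes, their stated bounds give level $2d+5$ of the fast-growing hierarchy. Much more is known about reachability in fixed dimension [21]. This raises two questions. How large must a separator be? And is its existence harder to decide than reachability?

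**Our contribution.** We answer the first question for all $d\ge3$: the worst-case modulus is $F_d(\Theta(n))$. The upper bound holds for sections, and the lower bound already for reachability sets. The proof also places both problems of [2] in the class $\mathbf F_d$.

We answer the second question for modular separability of reachability sets. This problem reduces in polynomial space to nonreachability *in the same dimension*. Conversely, nonreachability in dimension $d$ reduces to it in dimension $d+2$, which settles the question left open in [2]. We do not obtain a dimension-preserving reduction for unary separability or for sections; see Section 8.

**Related research.** Unary separability of semilinear sets is decidable [1] and coNP-complete [3]. Regular separability of VASS languages, which motivated [2], was solved by Keskin and Meyer [9]. Orlikowski and Zetzsche [17] ask whether regular separability can be connected to intersection emptiness by a reduction. Our Theorem 3 gives such a connection in a commutative setting.

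The upper bound on the modulus uses the decomposition method of Mayr, Kosaraju and Lambert (see [10, 11]), with the rank of Leroux and Schmitz [15] and the treatment of rank two by Fu, Yang and Zheng [6]. We apply it to two runs at once and read off a modulus. The lower bound uses weak computers in the style of Mayr and Meyer [16]. The reduction to reachability uses the order on runs [8] as in [2]. It also relies on a lemma about short cycles, which is a variant of Leroux's results on mutual reachability [12, 13].

## 2 Preliminaries

The dimension $d$ is fixed unless stated otherwise. Polynomials and constants in $O(\cdot)$ may depend on $d$.

**Vectors.** We write $v[i]$ for the $i$-th entry of $v$, $\|v\|$ for the maximum norm, and $e_i$ for the $i$-th unit vector. A *lattice* is a subgroup of $\mathbb Z^d$. The lattice generated by $P$ is denoted $\mathrm{Lin}(P)$.

**Modular and unary sets.** Let $m\ge1$. We write $x\equiv_m y$ if $x-y\in m\mathbb Z^d$. We write $x\cong_m y$ if, in addition, on each coordinate the entries of $x$ and $y$ are equal or both at least $m$. Unions of classes of these equivalences are called *$m$-modular* and *$m$-unary*, respectively. Thus some $m$-modular set separates $U$ from $V$ exactly when no $u\in U$ and $v\in V$ satisfy $u\equiv_m v$. The same holds for $m$-unary sets and $\cong_m$. Two sets are *modular* (*unary*) *separable* if such a separator exists for some $m$.

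**Vector addition systems with states.** A $d$-VASS $G$ is a finite directed multigraph whose edges, called *transitions*, carry *effects* in $\mathbb Z^d$. Its norm $\|G\|$ is the maximum of the number of states, the number of transitions and the norms of the effects. A *configuration* consists of a state and a vector in $\mathbb N^d$.

The effect $\Delta(\pi)$ of a path $\pi$ is the sum of the effects of its transitions. Its *Parikh vector* $\Psi(\pi)$ counts the occurrences of each transition. A *cycle* is a closed path. The *rank* of $G$ is the dimension of the rational span of the effects of its cycles.

A *circulation* is an integer weighting of the transitions in which every state has equal incoming and outgoing weight. By Euler's theorem, an everywhere positive circulation of a strongly connected VASS is the Parikh vector of a cycle.

Let $J$ be a set of counters. A path is *$J$-enabled* at a configuration $c$ if it starts in the state of $c$ and, executed from $c$, keeps the counters of $J$ nonnegative. When $J$ contains all counters, this execution is a *run*. The *guard* of a path is the least vector from which it is a run.

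**Sections.** Given a source configuration and a final state, the *reachability set* consists of the vectors reachable in the final state. A *section* is obtained by keeping the vectors with prescribed values on some coordinates, and deleting these coordinates. The *size* of an input is its number of states plus the total number of bits of its vectors.

We normalize pairs of sections as in [2]. After permuting counters and subtracting the prescribed values in a last transition, both sections prescribe the value $0$ on the same coordinates. We then keep these coordinates, which affects neither $\equiv_m$ nor $\cong_m$.

**Fast-growing functions.** Let $F_1(x)=2x$ and $F_{k+1}(x)=F_k^x(1)$, where the exponent denotes iteration. The associated complexity classes [20] are denoted $\mathbf F_k$. For $d\ge3$ we have $F_d(x+1)\ge 2^{F_d(x)}$. Hence an elementary function of $F_d(O(n))$ is again bounded by $F_d(O(n))$.

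**Two known facts.**

**Fact A** (Pottier [18]). *Consider $R$ linear equations in $N$ unknowns over $\mathbb N$, with integer coefficients and constants of absolute value at most $E$. Every solution is a sum of one solution and of solutions of the homogeneous system, where the entries of each summand add up to at most $(1+(N+1)E)^R$.*

**Fact B** (Fu, Yang and Zheng [6]). *In a $d$-VASS $G$ of rank at most two, the endpoints of any run are also joined by a run $\pi_0\theta_1^{j_1}\pi_1\cdots\theta_r^{j_r}\pi_r$, where the $\theta_i$ are cycles and the length of $\pi_0\theta_1\pi_1\cdots\theta_r\pi_r$ is polynomial in $\|G\|$.*

## 3 Results

Our first result gives matching bounds on the modulus.

**Theorem 1.** *Let $d\ge3$.*

1. *For every $n$ there is $m_0\le F_d(O(n))$ with the following property. If two $d$-VASS sections of total size at most $n$ are modular (unary) separable, then they have an $m_0$-modular ($m_0$-unary) separator.*
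2. *For every $n\ge1$ there are two $d$-VASS reachability sets of size $O(n)$ that are modular separable, and hence unary separable, but have no $m$-modular or $m$-unary separator with $m\le F_d(n)$.*

**Theorem 2.** *For $d\ge3$, modular and unary separability of $d$-VASS sections are decidable in time $F_d(O(n))$.*

For reachability sets, modular separability can be decided without considering the modulus.

**Theorem 3.**

1. *For every $d$ there is a polynomial-space algorithm which, given two $d$-VASS reachability sets, lists instances of $d$-VASS reachability of polynomial size. The sets are modular separable if and only if all these instances are negative.*
2. *For $d\ge3$, nonreachability in $d$-VASSes reduces in polynomial time to modular separability of $(d+2)$-VASS reachability sets.*

The next corollary is the only result that depends on the recent preprint [21].

**Corollary 4.** *Modular separability of $d$-VASS reachability sets is PSpace-complete for $d=2,3$, in ExpSpace for $d=4$, and in $\mathbf F_{d-2}$ for $d\ge5$. It is $\mathbf F_k$-hard for $d=2k+3$ and $k\ge4$. When $d$ is part of the input it is Ackermann-complete, even for systems without states.*

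Theorems 1 and 2 are proved in Sections 5 and 6, and the remaining results in Section 7. The proofs share two lemmas, which we present first.

## 4 Lattices and pumping cycles

It is shown in [2] that a lattice is the intersection of its closures modulo all $m$. We need a quantitative version.

**Lemma 5.** *Let $M\ge1$, and consider lattices generated by vectors of norm at most $M$.*

1. *If $\Lambda$ is such a lattice, $b\in\mathbb Z^d\setminus\Lambda$ and $\|b\|\le M$, then $b\notin\Lambda+m\mathbb Z^d$ for some $1\le m\le d!\,M^d+1$.*
2. *A strictly increasing chain of such lattices has length $O(1+\log M)$.*

*Proof.* Let $\Lambda$ have rank $r$, and let $\bar\Lambda$ be the set of integer points of its rational span. Choose $r$ independent generators and a nonzero $r\times r$ minor of their matrix. Its absolute value $D$ is at most $d!\,M^d$; we take $D=1$ if $r=0$. By Cramer's rule, $D\bar\Lambda\subseteq\Lambda$.

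For (1), suppose first that $b\in\bar\Lambda$. If $b=\lambda+Dw$ with $\lambda\in\Lambda$ and $w\in\mathbb Z^d$, then $w\in\bar\Lambda$, and so $b\in\Lambda$. Hence $m=D$ works. If $b\notin\bar\Lambda$, then the chosen generators together with $b$ have a nonzero minor of order $r+1$. As a function of the last column, this minor is an integer linear form $f$ that vanishes on $\Lambda$. Take $m=|f(b)|+1$.

For (2), the index of $\Lambda$ in $\bar\Lambda$ is at most $D^r$. Each step of a chain either raises the rank or at least halves this index. ∎

The second lemma is a standard consequence of Rackoff's argument [19]; compare [15].

**Lemma 6.** *There is a polynomial $Z$ with the following property. Let $G$ be a strongly connected VASS with at most $d$ counters and $\|G\|\le H$. Let $J$ be a set of counters, and let $c$ be a configuration that is at most $H$ on $J$. Suppose that along some path $J$-enabled at $c$, each counter of $J$ takes a value at least $Z(H)$. Then some cycle of length at most $Z(H)$ is $J$-enabled at $c$ and has effect at least $H$ on every counter of $J$.*

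*Proof.* Put $H'=2H+H^2$, $L_0=0$, and
$$Z_k=H'+HL_{k-1},\qquad L_k=HZ_k^k+L_{k-1}.$$
We prove the following claim by induction on $k=|J|$, for arbitrary starting values. If every counter of $J$ reaches $Z_k$ along a $J$-enabled path, then some $J$-enabled path of length at most $L_k$ ends with all counters of $J$ at least $H'$.

For $k=0$, take the empty path. Otherwise, consider the first moment at which some $i\in J$ is at least $Z_k$. Shorten the prefix up to this moment to length at most $HZ_k^k$, by removing repetitions of the state and the values on $J$. Every other counter of $J$ reaches $Z_k$ on the remaining suffix. Apply the induction hypothesis to this suffix and $J\setminus\{i\}$. The resulting path lowers counter $i$ by at most $HL_{k-1}$, which proves the claim.

Let $Z(H)=\max(Z_d,L_d+H)$. After the path given by the claim, return to the state of $c$ along a simple path. The counters of $J$ stay at least $2H$ during this return. ∎

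## 5 Small separators of VASS sections

In this section we prove Theorem 1(1) and Theorem 2. Let $d\ge3$, and let $U,V$ be normalized sections of VASSes $A,B$, of total size at most $n$. Fix $u\in U$ and $v\in V$.

**Decompositions.** A *decomposition* consists of runs of $A$ and $B$ witnessing $u\in U$ and $v\in V$, a factorization of both runs into *pieces*, and a set of *pinned* entries of $u$ and $v$. The entries prescribed by the sections are always pinned. There are three kinds of pieces.

- A *step* is a single transition.
- A *power* is a path $\theta^j$, where $\theta$ is a cycle and $j\ge1$.
- A *component* is given by a strongly connected VASS $G$ of rank at least three, an effect-preserving graph homomorphism from $G$ to $A$ or $B$, and a run of $G$ that uses every transition of $G$. The piece is the image of this run.

The *size* $S$ of a decomposition is the sum of $\|A\|$, $\|B\|$, the norms of the sources, the pinned values, and the weights of the pieces. A step has weight $1$, a power has weight $|\theta|$, and a component has weight $\|G\|$.

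Any run of a VASS $G$ can be *cut into pieces* as follows. Delete the unused transitions, and split the run at the transitions between strongly connected components. Then replace the parts of rank at most two using Fact B. The endpoints do not change, and the total weight is polynomial in $\|G\|$. Doing this in $A$ and $B$ gives an initial decomposition of size $2^{O(n)}$ with $O(n)$ components.

**The linear system.** With a decomposition we associate a system over $\mathbb N$. It has a vector of unknowns for each endpoint of a piece, shared by consecutive pieces of a run. It also has an unknown $j-1$ for each power, and an unknown multiplicity for each transition of each component. The constraints are as follows.

- The sources and the pinned entries have their given values.
- For a piece from $x$ to $y$, the difference $y-x$ is the effect determined by its unknowns.
- In a component, the multiplicities satisfy the flow equations of a path from the entry state to the exit state.
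- For a power of $\theta$ from $x$ to $y$, both $x$ and $y-\Delta(\theta)$ are at least the guard of $\theta$. We express this with slack unknowns.

In every solution, the steps and powers are runs. For powers this holds because each copy of $\theta$ starts on the segment between $x$ and $y-\Delta(\theta)$. We write $u(z)$ and $v(z)$ for the two final vectors in an assignment $z$. The decomposition itself gives a solution $z^*$ with $u(z^*)=u$ and $v(z^*)=v$.

The system has $O(S)$ unknowns and equations, and its coefficients are $O(S^2)$. By Fact A we can take $K=2^{S^{c}}\ge S$, for a suitable constant $c$, so that:

- the homogeneous solutions are the finite sums of elements of a set $P$ of at most $K$ vectors of norm at most $K$;
- $z^*$ is the sum of a homogeneous solution and a solution $b$ with $\|b\|\le K$.

An unknown is *bounded* if it vanishes on $P$. Its value in $z^*$ is then at most $K$. A counter is *rigid* in a component $G$ if every cycle of $G$ has effect zero on it.

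**Refinement.** We apply the following rules in any order, recomputing the system and $K$ after each application.

- **(R1)** If an unpinned entry of $u$ or $v$ is at most $K$, pin it.
- **(R2)** If a component has transitions with bounded multiplicities, turn all their occurrences into steps. Cut the segments between them into pieces.
- **(R3)** If a nonrigid counter stays below $Z(K)$ throughout a component, record its value in the states of that component. Cut the resulting run into pieces.

A decomposition is *final* if no rule applies.

**Lemma 7.** *Refinement of the initial decomposition ends in a final decomposition of size at most $F_d(O(n))$.*

*Proof.* We first check that (R2) and (R3) replace a component $G$ by components of smaller rank. For (R3), all new cycles have effect zero on a counter that was not rigid in $G$.

For (R2), suppose that the cycles avoiding bounded transitions span all cycle effects of $G$. Take a cycle through a bounded transition. A positive multiple of its effect is an integer combination of effects of cycles avoiding bounded transitions. Subtracting gives a circulation of effect zero that is nonnegative on all bounded transitions and positive on one of them. Extend it by zeros to the other unknowns, and add a large multiple of the sum of $P$. The result is a homogeneous solution that is positive on a bounded unknown, a contradiction.

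Rule (R2) cuts at no more than $SK$ occurrences. Rule (R3) creates a VASS of norm at most $S\cdot Z(K)$. Hence every rule leaves a decomposition of size at most $g(S)$, where $g(x)=2^{x^{c'}}$ for a constant $c'$. Define
$$\varphi_3=g,\qquad \varphi_{r+1}(x)=\varphi_r^{\,g(x)}(g(x)).$$
These functions are monotone, and $x\le\varphi_3(x)\le\varphi_4(x)\le\cdots$.

Let $k_r$ be the number of components of rank $r$, except that $k_d$ also counts the unpinned entries. Put
$$\Phi=\varphi_d^{k_d}(\cdots\varphi_3^{k_3}(S)\cdots).$$
Each rule decrements some $k_r$ and preserves $k_{r+1},\dots,k_d$, so refinement terminates. After the rule, the size and the number of components are at most $g(S)$. The part of $\Phi$ inside the applications of $\varphi_r$ is therefore at most $\varphi_r(S)$. As one application of $\varphi_r$ has been removed, $\Phi$ does not increase. The final size is thus at most $\varphi_d^{O(n)}(2^{O(n)})$.

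Next, $\varphi_r(x)\le F_{r-1}^{c_r}(x)$ for suitable constants $c_r$ and all $x\ge1$. This is clear for $r=3$, and inductively
$$\varphi_{r+1}(x)\le F_{r-1}^{(c_r+1)g(x)}(1)=F_r\big((c_r+1)g(x)\big)\le F_r^{c_{r+1}}(x).$$
Since $F_{d-1}(x)\ge2x$, the final size is at most $F_{d-1}^{O(n)}(1)=F_d(O(n))$. ∎

**From solutions to runs.** The following is the usual iteration argument, with bounds.

**Lemma 8.** *A final decomposition has a homogeneous solution $h$, of norm polynomial in $K$ and positive on all unbounded unknowns, with the following property. Let $z$ be a solution that agrees with $z^*$ on the bounded unknowns. For every $j$ above a polynomial in $K+\|z\|$, we have*
$$u(z+jh)\in U\quad\text{and}\quad v(z+jh)\in V,$$
*with witnessing runs of length polynomial in $K+\|z\|+j$.*

*Proof.* Consider a component $G$, with entry unknowns $x$ and exit unknowns $y$. A rigid counter is bounded at the entry exactly when it is bounded at the exit. Call a counter *passive* if it is rigid and bounded, and *active* otherwise. Along a path of $G$, the value of a passive counter depends only on its entry value and the current state. The original run visits every state. Passive counters therefore stay nonnegative on every path that starts with the entry values of $z^*$.

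Let $J$ and $J'$ be the sets of active counters bounded at the entry and at the exit, respectively. These counters are not rigid, so each of them reaches $Z(K)$ in the component. Apply Lemma 6, with $H=K$, to $G$ and to its reverse. We obtain two cycles of length at most $Z(K)$:

- a cycle $\alpha$ that is $J$-enabled at the original entry configuration and increases every counter of $J$;
- a cycle $\beta$ that, read backwards, is $J'$-enabled at the original exit configuration and increases every counter of $J'$.

Let $h$ be a multiple of the sum of $P$. Write $h_x,h_y,h_G$ for its entry values, exit values and multiplicities in $G$. A multiple polynomial in $K$ ensures that, in every component, the circulation $h_G-\Psi(\alpha)-\Psi(\beta)$ is everywhere positive, and that
$$a=h_x+\Delta(\alpha)\quad\text{and}\quad a'=h_y-\Delta(\beta)$$
are positive on all active counters. Here we use that (R2) does not apply. Let $\gamma$ be a cycle at the entry state whose Parikh vector is this circulation. Then $\Delta(\gamma)=a'-a$.

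Replacing $z$ by $z+h$ only shifts $j$ by one, so we may assume that all multiplicities in $z$ are positive. They then describe a path $\pi$ from the entry state to the exit state. We claim that
$$\alpha^j\gamma^j\pi\beta^j$$
is a run from $z_x+jh_x$ to $z_y+jh_y$ whenever $j\ge S(|\alpha|+|\beta|+|\gamma|+|\pi|)$.

The effect is correct, so it remains to check the active counters. The part $\alpha^j$ is safe on $J$ by the choice of $\alpha$. On the other active counters, its copies start at the vectors
$$z_x+(j-i)h_x+ia\qquad(0\le i<j),$$
whose entries there are at least $j$. The copies of $\gamma$, and then $\pi$, start at
$$z_x+(j-i)a+ia'\qquad(0\le i\le j).$$
These vectors are at least $j$ on all active counters. The part $\beta^j$ is symmetric to $\alpha^j$. This proves the claim.

Concatenating the images of these runs with the steps and powers given by $z+jh$ yields the required runs. Their targets belong to the sections because the prescribed entries are pinned. ∎

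**Proposition 9.** *There is $m_0\le F_d(O(n))$, depending only on $d$ and $n$, with the following property. If $u\equiv_{m_0}v$ for some $u\in U$ and $v\in V$, then for every $m\ge1$ there are $u'\in U$ and $v'\in V$ with $u'\equiv_m v'$, witnessed by runs of length polynomial in $m+m_0$. The same holds with $\cong$ in place of $\equiv$.*

*Proof.* By Lemma 7, a number $K^*=F_d(O(n))$ bounds the final value of $K$ for all inputs of size at most $n$ and all $u,v$. Let
$$m_0=\big(d!\,(K^*)^d+1\big)!.$$

Suppose that $u\equiv_{m_0}v$, and take a final decomposition for $u,v$ given by Lemma 7. Put $D(z)=u(z)-v(z)$ and $\Lambda=\mathrm{Lin}(D(P))$. Since $D(z^*)\in m_0\mathbb Z^d$, we have $D(b)\in\Lambda+m_0\mathbb Z^d$. The vector $D(b)$ and the generators of $\Lambda$ have norm at most $K$. Lemma 5(1) and the choice of $m_0$ now give $D(b)\in\Lambda$.

Write $D(b)+\sum_{p\in P}a_pD(p)=0$ with integers $a_p$. Given $m$, let
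$$z=b+\sum_{p\in P}(a_p\bmod m)\,p.$$
This solution has norm at most $K+mK^2$, agrees with $z^*$ on bounded unknowns, and satisfies $D(z)\equiv_m0$. Apply Lemma 8 with the least positive multiple $j$ of $m$ that it allows. The vectors $u'=u(z+jh)$ and $v'=v(z+jh)$ prove the modular statement.

Suppose moreover that $u\cong_{m_0}v$, and consider a coordinate $i$. Since $m_0>K$, there are two cases.

- We have $u[i]=v[i]\le K$. Both entries are pinned, as (R1) does not apply. Hence $u'[i]=v'[i]$.
- Both entries exceed $K$. Their unknowns are then unbounded, so $u'[i],v'[i]\ge j\ge m$.

Thus $u'\cong_m v'$. ∎

By Proposition 9, if the modulus $m_0$ fails, then every modulus fails. This is Theorem 1(1). For Theorem 2, use the proposition with $m=m_0$. The sections are nonseparable exactly when two runs of length polynomial in $m_0$ witness a pair of equivalent elements. Exhaustive search for these runs takes time $F_d(O(n))$.

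Prescribing all coordinates and taking $U=V$ and $m=1$ recovers a bound that is essentially that of [6]. We need it in Section 7.

**Corollary 10.** *For $d\ge3$, a positive instance of $d$-VASS reachability of size $n$ has a run of length at most $F_d(O(n))$.*

## 6 Reachability sets with only large separators

We describe VASSes by programs. A vector denotes a transition, and $\mathsf{loop}$ repeats its body any number of times. For $3\le j\le d$, let
$$D=\mathsf{loop}(e_2-e_1);\ \mathsf{loop}(2e_1-e_2),\qquad D_j=\mathsf{loop}(e_2-e_1);\ \mathsf{loop}(2e_1-e_2+e_j).$$
Define
$$W_1=D,\qquad W_{k+1}=D_{k+2};\ \mathsf{loop}(-e_{k+2};\ W_k).$$
The program $W_k$ uses only the first $k+1$ counters.

**Lemma 11.** *From any configuration, $W_k$ has finitely many runs. If the first counter is $a\ge1$, some complete run raises it to at least $F_k(a)$ and restores all other counters.*

*Proof.* Each loop decrements a counter that its body never increments. So there is no infinite run, and König's lemma gives the first claim.

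For the second claim, $D$ can double the first counter. The program $D_{k+2}$ can do the same while adding $a$ to counter $k+2$. This permits $a$ calls of $W_k$, which by induction can produce at least $F_k^a(2a)\ge F_{k+1}(a)$. ∎

*Proof of Theorem 1(2).* Let $U$ be the reachability set, from the source vector $e_1$, of the program
$$\underbrace{W_{d-1};\ \dots;\ W_{d-1}}_{n\text{ times}};\ D;\ D_d;\ \mathsf{loop}(-e_d).$$
Put $f(x)=x[1]+x[2]-x[d]$ and $V=\{v\in\mathbb N^d\mid f(v)=0\}$. This is the reachability set, from $0$, of a single state with loops $e_1+e_d$, $e_2+e_d$, and $e_j$ for $2<j<d$.

No transition of the program decreases $f$, so $f\ge1$ on $U$. By Lemma 11, $U$ is finite. Any modulus greater than $\max f(U)$ therefore separates $U$ from $V$.

Let $m\le F_d(n)$. The $n$ copies of $W_{d-1}$ can raise the first counter to at least $F_d(n)$. The program can thus enter its last loop with counter $d$ at least $2m$. It can then stop at a vector $u$ with $m\le u[d]<2m$ and $f(u)\equiv0\pmod m$.

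Obtain $v$ from $u$ by replacing the last entry with $u[1]+u[2]$, which exceeds $u[d]$. Then $v\in V$ and $u\cong_m v$. So no $m$-unary set, and hence no $m$-modular set, is a separator. ∎

## 7 Modular separability of reachability sets

We now prove Theorem 3. The main point is that pumping a run, however long, changes its target only within a lattice generated by a few short cycles.

**Short cycles.** A *$J$-loop at $c$* is a cycle that is $J$-enabled at $c$ and has effect zero on all counters. The bound in the next lemma does not depend on $c$.

**Lemma 12.** *Let $G$ have at most $d$ counters. The Parikh vector of every $J$-loop $\theta$ at $c$ is an integer combination of Parikh vectors of $J$-loops at $c$ of length polynomial in $\|G\|$.*

*Proof.* We may assume that $\theta$ is nonempty. Delete everything that it does not use, so that $G$ is strongly connected. Let $N=\|G\|$.

Split $\Psi(\theta)$ into simple cycles. Their effects have norm at most $N^2$ and sum to zero. Apply Fact A with $d$ equations and one unknown for each possible effect. This groups the cycles into collections of polynomial size and total effect zero. Hence
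$$\Psi(\theta)=\sum_i f_i,$$
where the $f_i$ are nonnegative circulations of polynomial total weight and effect zero.

A sum $h$ of at most $N$ of the $f_i$ is positive on every transition. Each of $h$ and $h+f_i$ is the Parikh vector of a cycle, starting at any state we choose. Call these cycles *tours*, and let a polynomial $\ell=\ell(N)\ge1$ bound their lengths. Their Parikh vectors generate a lattice containing $\Psi(\theta)$.

A tour for $h$ also gives each transition $t$ a *return path* $\bar t$. This path leads from the end of $t$ to its start, has effect $-\Delta(t)$, and has length below $\ell$. For a path $\pi$, let $\bar\pi$ be the concatenation of the return paths of its transitions, in reverse order. Tours and return paths are $J$-enabled whenever all counters of $J$ are at least $N\ell$.

We construct a polynomial length bound $L_k(N)$ by induction on $k=|J|$. For $k=0$, the tours suffice. For $k>0$, put $H=N\max(\ell,L_{k-1}(N))$ and distinguish three cases.

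*Case 1: some counter $i\in J$ is at least $H$ in $c$.* Apply the induction hypothesis to $J\setminus\{i\}$. The loops obtained are too short to make counter $i$ negative.

*Case 2: some counter $i\in J$ stays below $Z(H)$ along $\theta$.* Record its value in the states, which gives a VASS of norm at most $NZ(H)$. Apply the induction hypothesis there to $J\setminus\{i\}$. The resulting loops project to $J$-loops of $G$.

*Case 3: neither of the above holds.* Apply Lemma 6 forwards and backwards. We obtain cycles $\alpha,\beta$ of polynomial length such that $\Delta(\alpha)$ and $-\Delta(\beta)$ are at least $N\ell$ on $J$. The counters of $J$ stay nonnegative when $\alpha$ starts at $c$, and when $\beta$ ends at $c$. Consider the cycle
$$\alpha\,\bar\beta\,\bar\alpha\,\beta,$$
which has effect zero. Each return path in $\bar\beta$ starts at a vector visited by $\beta$, shifted by $\Delta(\alpha)$. Each return path in $\bar\alpha$ starts at a vector visited by $\alpha$, shifted by $-\Delta(\beta)$. So this cycle is a $J$-loop at $c$.

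It remains a $J$-loop when any tour is inserted directly after $\alpha$. The Parikh vector of every tour is therefore the difference of the Parikh vectors of two short $J$-loops. ∎

**Certificates.** Let $A$ be a $d$-VASS, and let $L$ be the bound of Lemma 12 for VASSes of norm at most $\|A\|+d$. For a lattice $\Lambda$, let $J(\Lambda)$ be the set of coordinates on which all its vectors vanish. A cycle is *$\Lambda$-admissible at $c$* if it is $J(\Lambda)$-enabled at $c$ and its effect is nonnegative on $J(\Lambda)$.

**Lemma 13.** *Suppose that every cycle of length at most $L$ that is $\Lambda$-admissible at $c$ has its effect in $\Lambda$. Then the same holds for cycles of any length.*

*Proof.* Delete the counters outside $J=J(\Lambda)$, keeping all transitions distinct. At the state of $c$, add a self-loop $-e_i$ for every $i\in J$. A $\Lambda$-admissible cycle $\theta$, followed by suitable decrements, is a $J$-loop of this VASS.

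Express its Parikh vector through short $J$-loops using Lemma 12. Erasing the added decrements from these loops leaves cycles of $A$ of length at most $L$ that are $\Lambda$-admissible at $c$. The vector $\Psi(\theta)$ is an integer combination of their Parikh vectors. Taking effects on all $d$ counters gives $\Delta(\theta)\in\Lambda$. ∎

A *certificate* for $A$ is a sequence $\theta_1,\dots,\theta_r$ of cycles of length at most $L$ with two properties:

- the lattices $\Lambda_i=\mathrm{Lin}(\Delta(\theta_1),\dots,\Delta(\theta_i))$, starting from $\Lambda_0=\{0\}$, increase strictly;
- each $\Delta(\theta_i)$ is nonnegative on $J(\Lambda_{i-1})$.

The *lattice of the certificate* is $\Lambda_r$. A run *follows* the certificate if it visits configurations $c_1,\dots,c_r$ in this order, possibly at coinciding positions, such that $\theta_i$ is $\Lambda_{i-1}$-admissible at $c_i$.

**Lemma 14.** *Let $U,V$ be the reachability sets of $A,B$. The following are equivalent:*

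1. *$U$ and $V$ are not modular separable.*
2. *There are certificates for $A$ and $B$, with lattices $\Lambda$ and $\Lambda'$, and runs following them that witness $u\in U$ and $v\in V$ with $u-v\in\Lambda+\Lambda'$.*

*Proof.* Assume (2). It suffices to show that for all $\lambda\in\Lambda$ and $m\ge1$, some element of $U$ is congruent to $u+\lambda$ modulo $m$. The same argument then applies to $V$.

Write $\lambda=\sum_i a_i\Delta(\theta_i)$. Choose integers $n_r,\dots,n_1$ with $n_i\equiv a_i\pmod m$ and
$$n_i>L\,\|A\|\,(n_{i+1}+\dots+n_r).\tag{$*$}$$
Insert $\theta_i^{n_i}$ into the run at $c_i$, for every $i$. The target becomes congruent to $u+\lambda$.

To check nonnegativity, fix a counter, and let $\theta_i$ be the first cycle with nonzero effect on it. The cycles $\theta_1,\dots,\theta_i$ are enabled on this counter by admissibility, and the effect of $\theta_i$ on it is positive. After $\theta_i^{n_i}$ the counter has a surplus of at least $n_i$. By $(*)$, this pays for all later insertions. If no such $i$ exists, all inserted cycles are enabled on the counter and preserve it. This proves (1).

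For the converse, we assign a certificate to each run $\rho=t_1\cdots t_\ell$ from the source. Let $c_0,\dots,c_\ell$ be its configurations, and process them in order, starting with $\Lambda=\{0\}$. As long as some cycle of length at most $L$ is $\Lambda$-admissible at the current configuration and has its effect outside $\Lambda$, append it and enlarge $\Lambda$. The process stops by Lemma 5(2). The run follows the resulting certificate, whose lattice we call $\Lambda_\rho$.

For runs with the same source and final state, write $\rho\unlhd\rho'$ if
$$\rho'=w_0t_1w_1\cdots t_\ell w_\ell,$$
where $w_j$ leads from $c_j+\delta_{j-1}$ to $c_j+\delta_j$, with $\delta_{-1}=0$ and all $\delta_j\ge0$. This is a well quasi order by Dickson's and Higman's lemmas [2, 8].

We claim that $\delta_j$ belongs to the lattice $\Lambda$ obtained after processing $c_j$. By induction $\delta_{j-1}\in\Lambda$, so $\delta_{j-1}$ vanishes on $J(\Lambda)$. Hence $w_j$ is $\Lambda$-admissible at $c_j$, and Lemma 13 gives $\delta_j-\delta_{j-1}\in\Lambda$. This proves the claim. In particular, the targets of $\rho$ and $\rho'$ differ by an element of $\Lambda_\rho$.

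Now assume (1). For each $k$, choose runs of $A$ and $B$ ending in the final states, with targets congruent modulo $k!$. Pass to an infinite subsequence in which both runs increase with respect to $\unlhd$. Let $\rho,\sigma$ be its first pair, with targets $u,v$. By the claim,
$$u-v\in\Lambda_\rho+\Lambda_\sigma+k!\,\mathbb Z^d$$
for infinitely many $k$. Lemma 5(1) gives $u-v\in\Lambda_\rho+\Lambda_\sigma$. ∎

**The reductions.**

*Proof of Theorem 3(1).* Represent each cycle of a certificate by its starting state, guard and effect. Since $L$ is at most exponential in the input size, such a triple has polynomial size. Whether it comes from a cycle of length at most $L$ can be checked in polynomial space, by guessing the cycle one transition at a time. By Lemma 5(2), a certificate has polynomially many cycles. We can therefore enumerate all pairs of represented certificates in polynomial space.

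For a certificate $\theta_1,\dots,\theta_r$ of $A$, take copies of $A$ numbered $0,\dots,r$. Let $g_i$ equal the guard of $\theta_i$ on $J(\Lambda_{i-1})$, and zero elsewhere. Connect the starting state of $\theta_i$ in copy $i-1$ to the same state in copy $i$ by two consecutive transitions with effects $-g_i$ and $g_i$. Runs from the first copy to the last correspond to runs of $A$ that follow the certificate. Do the same for $B$.

Now concatenate three systems, joining them at the final states: the extended $A$, a single middle state, and the reverse of the extended $B$. The middle state has self-loops $\pm\Delta(\theta)$ for all cycles $\theta$ of both certificates. The instance asks for a run from the source of $A$ to the source of $B$. It has dimension $d$ and polynomial size.

By Lemma 14, it remains to show that the middle state can transform $u\in\mathbb N^d$ into $v\in\mathbb N^d$ exactly when $u-v\in\Lambda+\Lambda'$. Necessity is clear.

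For sufficiency, execute the effects of the first certificate in order, with multiplicities satisfying $(*)$. Then do the same for the second certificate. This path $\pi$ is a run from $0$, and its effect is positive on every counter that any of the self-loops changes. Starting at $u$, execute $\pi$ sufficiently often. Then take any sequence of self-loops with effect $v-u$. Finally, undo the copies of $\pi$. This last part is the reverse of a run from $v$, so it stays nonnegative. ∎

*Proof of Theorem 3(2).* Consider a reachability instance of size $n$, with source vector $s$ and target vector $t$. By Corollary 10, for some constant $c$ it suffices to consider runs of length at most $F_d(cn)$. Add a *budget* counter and a *check* counter. The new VASS has two phases.

The first phase starts with $e_1$ on the original counters and budget zero. It executes $cn$ copies of $W_{d-1}$. It then moves any number of units from the first counter to the budget, and discards any number of further units from the first counter. Throughout this phase, the check counter is kept equal to the sum of the original counters.

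The second phase adds $s$ and simulates the given VASS from its source state, paying one unit of budget per transition. It does not change the check counter.

Let $U$ be the reachability set in the target state. It is finite, by Lemma 11 and the budget. The check counter is zero exactly when the simulation starts from $s$. Hence $(t,0,0)\in U$ if and only if the given instance is positive. A finite set is modular separable from a singleton exactly when it does not contain that point. We may thus take $V=\{(t,0,0)\}$. ∎

*Proof of Corollary 4.* By [21], reachability with binary updates is in PSpace for $d\le3$, in ExpSpace for $d=4$, and in $\mathbf F_{d-2}$ for $d\ge5$. It is also $\mathbf F_k$-hard with $2k+1$ counters for $k\ge4$. Theorem 3 transfers these bounds.

Reachability for one counter restricted to an interval $[0,b]$, with $b$ in binary, is PSpace-hard [5]. Representing the counter $x$ by $(x,b-x)$ gives a 2-VASS with a finite reachability set. Separation from a singleton then yields PSpace-hardness.

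In unrestricted dimension, the upper bound is due to [7]. For the lower bound, reachability is Ackermann-hard [4, 14]. By [15], shortest runs have length at most $F_k(k)$, for some $k$ that is primitive recursive in the input size. Pad the instance to $k$ counters, and use $k$ copies of $W_{k-1}$ in the proof of Theorem 3(2). This is a primitive recursive reduction. Encoding states by additional coordinates, as in [2], keeps the reachability set finite and gives the result without states. ∎

## 8 Final remarks

We have determined the worst-case modulus of modular and unary separators in every dimension $d\ge3$, up to a constant factor in the argument of $F_d$.

**Deciding versus constructing.** By Theorem 1(2), every algorithm that writes down a separating modulus needs time $F_d(\Omega(n))$ in the worst case. The algorithm of Theorem 2 can output $m_0$, so it is optimal in this sense. Corollary 4 shows that, for modular separability of reachability sets, the decision problem is strictly easier. In dimension three it is solvable in polynomial space, while the least modulus can be a tower of linear height.

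**Unary separability and sections.** We would like Theorem 3(1) to hold for unary separability and for sections as well, but we have neither proved nor refuted this. In these cases a surplus created by pumping may have to be removed before the run ends, which our certificates do not ensure. A section is separable from the whole space exactly when it is empty. Hence both problems for sections are at least as hard as nonreachability in the same dimension. Their exact complexity, between that lower bound and $\mathbf F_d$, is left open.
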